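\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\d{{\mathrm d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\pto}{\stackrel{\sf p}{\longrightarrow}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
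\setlist[enumerate]{itemsep=-.3ex,label=(\roman*)}
\allowdisplaybreaks

\begin{document}

\title{\LARGE Nearest neighbor counts in growing dimension: from catchment areas to the onset of hubness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ random points in $\bR^d$ with independent and identically distributed coordinates, and count how many of them have a given point among their $M$ nearest neighbors. It has been known since the work of \cite{nrt1983} that the two iterated limits of this count disagree. It is Poisson if $n$ diverges before $d$, and it is zero if $d$ diverges before $n$, because a few hubs then absorb the neighbor relations. This paper determines the joint limit, for every bounded coordinate density with a finite fourth moment. One explicit index separates a Poisson phase, a mixed Poisson critical phase, and a hub phase. For fixed $M$, hubs always take over once $d\ge(4+\epsilon)\log n/\log\log n$. The constant $4$ is attained by Gaussian data, while for the cube the transition occurs at the constant $1$. We also find the size of a typical hub, which is $n^{(\kappa-1)/(\kappa+3)+o(1)}$ when $d/\log n\to\infty$ and the coordinates have kurtosis $\kappa$. The proofs rest on reading the count as a density ratio estimator, following \cite{ldh2021}.
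\end{abstract}

\section{Introduction}\label{sec:intro}

Draw an arrow from each of $n$ data points to each of its $M$ nearest neighbors (NNs). Every point sends $M$ arrows, but the number $K$ that it receives is random. This count has served as a diagnostic for multidimensional scaling in psychology \citep{trn1983}, it is closely tied to the measure of a Voronoi cell \citep{nrt1983,dglw2017}, and its two-sample version sets the weight of an observation in a matching estimator \citep{ai2006}. In high-dimensional data most arrows tend to land on a few points. This effect, called {\it hubness}, is known to affect NN methods for classification, clustering, and retrieval \citep{rni2010}.

The classical theory concerns points with independent and identically distributed (i.i.d.) coordinates, and it gives two answers. If $n\to\infty$ with $d$ fixed, the limit law of $K$ is the same as for a homogeneous Poisson process \citep{henze1987}, and this law tends to the Poisson distribution with mean $M$ as $d\to\infty$ \citep{nrt1983,ys1996}. If instead $d\to\infty$ first and $n\to\infty$ afterwards, then, for $M=1$, $K$ tends to zero in probability although its mean stays equal to one \citep{nrt1983,nr1985}.

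A data set has one value of $n$ and one value of $d$, so two questions are left. First, at what dimension does one behavior give way to the other? Second, how are the arrows distributed at and beyond that dimension? \cite{rni2010} traced hubness to the advantage enjoyed by points near the center of the distribution, but this explanation does not locate the transition. To our knowledge, both questions have remained open, even for Gaussian data.

This paper answers them for every bounded coordinate density with a finite fourth moment, for every sequence $d\to\infty$, and for fixed as well as diverging $M=o(n)$. Put $L=\log(n/M)$. There are three findings.
\begin{enumerate}
\item[(R1)] {\it An exact criterion.} An index $\Gamma_n$, computed from the law of a single coordinate, decides the phase. The counts are balanced if and only if $\Gamma_n\to0$, and $K/M\to0$ if and only if $\Gamma_n\to\infty$. In between, $K$ is mixed Poisson for fixed $M$, with an explicit mixing variable (Theorem~\ref{thm:phase}).
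\item[(R2)] {\it A universal threshold.} Whatever the density, $K/M\to0$ as soon as $d(M/n)^{4/d}\to\infty$, and hence as soon as $d\ge(4+\epsilon)L/\log L$ (Theorem~\ref{thm:universal}). This is sharp for Gaussian and other smooth densities, whose critical mixing law is log-normal. For the cube the transition comes earlier, at $L/\log L$ (Corollaries~\ref{cor:smooth} and~\ref{cor:cube}).
\item[(R3)] {\it The size of the hubs.} Throughout the hub phase we determine, to first order on the logarithmic scale, the count of the point that a typical arrow hits (Theorem~\ref{thm:size}).
\end{enumerate}
The results also show where matching breaks down. In the hub phase the matching-based density ratio estimator collapses to zero, and the conditional variance of the bias-corrected matching estimator of \cite{ai2011} is of larger order than $1/n$.

The idea behind the proofs comes from \cite{ldh2021}. They saw that a normalized matching count measures a {\it catchment area}, and that the probability integral transform, which turns an NN radius into a beta variable, shows this measure to be a density ratio. In fixed dimension, with queries and data drawn from the same law, that ratio is one. We keep their representation and ask what the ratio becomes when $d$ grows. It is the likelihood ratio of a selected neighbor against an ordinary point, and for $d=o(L)$ we show that it is asymptotically a product of $d$ identical one-dimensional factors (Theorem~\ref{thm:product}). The phase transition is then a dichotomy for product measures in the spirit of \cite{kakutani1948}. The main difficulty is that a Euclidean ball is not a product set, and that the uniform law on it is far in total variation from a Gaussian product law. Two conditional local limit theorems, one given the query and one given the neighbor, bridge this gap.

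\paragraph*{Paper organization.} Section~\ref{sec:setup} defines the catchment areas and the index. Section~\ref{sec:theory} states the theory, Section~\ref{sec:matching} applies it to matching, and Section~\ref{sec:discussion} describes what is not covered. The theorems are proved in Section~\ref{sec:proofs}, and the supporting results in the appendix.

\paragraph*{Notation.} We write $\lVert\cdot\rVert$ for the Euclidean norm, $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\d_{\rm TV}$ for total variation distance. The letters $c$ and $C$ denote positive constants that may depend on the coordinate density and may vary from line to line. The relation $a_n\asymp b_n$ means that $a_n/b_n$ stays between two such constants. Limits are taken as $n\to\infty$ unless stated otherwise, and the subscript $n$ is often dropped.

\section{Hubness I: catchment areas and the index}\label{sec:setup}

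The following assumption is in force throughout.

\begin{assumption}\label{asp}
\begin{enumerate}
\item The points $X_1,\ldots,X_n$ are i.i.d. with law $\nu=f^{\otimes d}$, where $f$ is a bounded probability density on $\bR$ that has a finite fourth moment and does not depend on $n$.
\item $d=d_n\to\infty$, and $M=M_n\ge1$ satisfies $L:=\log(n/M)\to\infty$.
\end{enumerate}
\end{assumption}

Denote the variance of $f$ by $\varsigma^2$, its kurtosis by $\kappa>1$, and its entropy power by $N(f):=(2\pi e)^{-1}\exp(-2\int f\log f)$.

\begin{definition}[Counts and catchment areas]
\begin{enumerate}
\item $K$ is the number of $j\ge2$ such that $X_1$ is one of the $M$ NNs of $X_j$ among $\{X_l\}_{l\ne j}$.
\item $K^*$ is the number of arrows received by the head of an arrow chosen uniformly among all $nM$ arrows. Thus $\P(K^*=k)=k\P(K=k)/M$.
\item $\cB(x,y)$ is the closed ball with center $x$ and radius $\lVert x-y\rVert$, and $U(x,y):=\nu(\cB(x,y))$. For $u\in(0,1)$, the catchment area of $y$ at level $u$ and its normalized mass are
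\[
C_u(y):=\{x:U(x,y)\le u\},\qquad h_u(y):=\nu\big(C_u(y)\big)/u .
\]
\item $\pi_u$ is the law of a pair $(X,Y)\sim\nu\otimes\nu$ conditioned on $U(X,Y)\le u$.
\end{enumerate}
\end{definition}

For each $x$, the variable $U(x,Y)$ with $Y\sim\nu$ is uniform on $(0,1)$. Under $\pi_u$, therefore, $X$ has law $\nu$ and $Y$ has density $h_u$ with respect to $\nu$. We call a sequence $u=u_n\in(0,1)$ {\it admissible} if $nu/M$ is bounded away from zero and infinity.

\begin{proposition}[Counts as density ratios]\label{prop:count}
\begin{enumerate}
\item $\E[K\mid X_1=y]=M\,\E[h_{V'}(y)]$, where $V'\sim{\rm Beta}(M+1,n-1-M)$.
\item $\E\lvert K/M-h_{M/n}(X_1)\rvert\le4M^{-1/2}$.
\item If Borel sets $E_n\subset\bR^d$ satisfy $\pi_u(Y\in E_n)\to0$ for every admissible $u$, then $\E[K\ind(X_1\in E_n)]/M\to0$.
\end{enumerate}
\end{proposition}

\begin{remark}[Relation to earlier work]
Catchment areas were introduced by \cite{ai2006}, and the beta representation is the device used in \citet[Lemma 4.1]{ldh2021}. The function $h_u$ and the mixture identity in (i) appear in \citet[Section 2.4]{gpww2026}, who study NN regression for a fixed law on a metric space. Proposition~\ref{prop:count} is only our starting point.
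\end{remark}

We next replace the ball by a Gaussian kernel, which acts on each coordinate separately.

\begin{definition}[One-coordinate model]
For $s>0$ let $k_s(x):=s^{-1/2}\phi(x/\sqrt s)$ and $f_s:=f*k_s$. Define
\[
p_s(x,y):=f(x)f(y)\frac{k_s(x-y)}{f_s(x)},\qquad g_s(y):=\int\frac{k_s(x-y)}{f_s(x)}f(x)\,\d x .
\]
Then $p_s$ is a probability density on $\bR^2$ with marginals $f$ and $g_sf$. Put
\[
\ell(s):=\iint p_s(x,y)\log\frac{k_s(x-y)}{f_s(x)}\,\d x\,\d y,\qquad
\chi(s):=\int(g_s-1)^2f,\qquad \KL(s):=\int(g_s\log g_s)f .
\]
\end{definition}

In words, $\ell(s)$ is the information per coordinate spent on selecting a neighbor, while $\chi(s)$ and $\KL(s)$ measure how much the selection distorts that coordinate.

\begin{proposition}[Properties of the one-coordinate model]\label{prop:one}
\begin{enumerate}
\item $\ell$ is a continuous decreasing bijection of $(0,\infty)$, and $\ell(s)=\frac12\log(N(f)/s)+o(1)$ as $s\to0$.
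\item $g_s\le C$ and $\KL(s)\asymp\chi(s)$, uniformly in $s$. As $s\to\infty$,
\[
s^2\ell(s)\to(\kappa+3)\varsigma^4/8,\qquad s^2\KL(s)\to(\kappa-1)\varsigma^4/8 .
\]
\item $\chi(s)\ge c\min(s^2,s^{-2})$ for all $s>0$.
\end{enumerate}
\end{proposition}

\begin{definition}[Hubness index]
Let $s=s_n$ be the solution of $d\,\ell(s)=L$, and define
\[
\Gamma_n:=d\,\chi(s_n),\qquad G_n(y):=\prod_{j=1}^dg_{s_n}(y_j),\quad y\in\bR^d .
\]
\end{definition}

By Proposition~\ref{prop:one}(i), $s_n\to0$ if and only if $d=o(L)$, and in that case
\begin{equation}\label{eq:s}
s_n=(1+o(1))\,N(f)\,(M/n)^{2/d}.
\end{equation}

\section{Hubness II: theory}\label{sec:theory}

We first identify the mass of a catchment area. No smoothness of $f$ is needed.

\begin{theorem}[Product form of the catchment mass]\label{thm:product}
If $d=o(L)$, then $\int\lvert h_u-G_n\rvert\,\d\nu\to0$ for every admissible $u$.
\end{theorem}

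\subsection{The phase transition}

\begin{theorem}[Three phases]\label{thm:phase}
\begin{enumerate}
\item (Hub phase) If $\Gamma_n\to\infty$, there are sets $S_n\subset\bR^d$ with $\nu(S_n)\to0$ and $\E[K\ind(X_1\notin S_n)]/M\to0$. In particular, $K/M\pto0$.
\item (Balanced and critical phases) Suppose that $\Gamma_n$ is bounded. If $M$ is fixed, then
\[
\E\,\d_{\rm TV}\Big({\rm Law}(K\mid X_1),\ {\rm Poisson}\big(MG_n(X_1)\big)\Big)\to0 .
\]
If $M\to\infty$, then $\E\lvert K/M-G_n(X_1)\rvert\to0$.
\item (Necessity) For fixed $M$, $K$ converges in law to ${\rm Poisson}(M)$ if and only if $\Gamma_n\to0$. For $M\to\infty$, $K/M\pto1$ if and only if $\Gamma_n\to0$. In both cases, $K/M\pto0$ if and only if $\Gamma_n\to\infty$.
\end{enumerate}
\end{theorem}

In the hub phase, then, $o(n)$ points receive all but a vanishing fraction of the arrows. For fixed $M$, all but $o_\P(n)$ points receive none. The next theorem says that no density can postpone this phase beyond a common threshold.

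\begin{theorem}[Universal threshold]\label{thm:universal}
We have $\Gamma_n\ge c\min\{d(M/n)^{4/d},L\}$. Hence the hub phase occurs whenever $d(M/n)^{4/d}\to\infty$, and in particular whenever $d\ge(4+\epsilon)L/\log L$ for some fixed $\epsilon>0$.
\end{theorem}

\subsection{Critical limit laws}

Say that {\it the counts have limit $G$} if $K$ converges in law to a mixed Poisson variable with random mean $MG$ when $M$ is fixed, and $K/M$ converges in law to $G$ when $M\to\infty$.

\begin{corollary}[Smooth densities]\label{cor:smooth}
Suppose in addition that $\log f$ is twice continuously differentiable on $\bR$ with a bounded second derivative. Then $J:=\int(f'')^2/f\in(0,\infty)$. If $d(M/n)^{4/d}\to\beta\in[0,\infty)$, the counts have limit
\[
G=\exp\big(\sqrt v\,Z-v/2\big),\qquad v=\beta JN(f)^2/4,\qquad Z\sim N(0,1).
\]
In particular, $G=1$ when $d\le4L/\log L$, so Theorem~\ref{thm:universal} is sharp.
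\end{corollary}

This covers the Gaussian density, for which $v=\beta/2$, as well as the logistic density and Student densities with more than four degrees of freedom. A boundary makes hubs appear sooner.

\begin{corollary}[The cube]\label{cor:cube}
Let $f$ be uniform on $[0,1]$, and put $q(a):=\int_0^\infty\phi(a-x)\Phi(x)^{-1}\d x$. Suppose that $d(M/n)^{1/d}\to\beta\in[0,\infty]$. If $\beta=\infty$, the hub phase occurs. If $\beta<\infty$, the counts have limit $G=\prod_iq(a_i)$, where $\{a_i\}$ is a Poisson process of rate $2\beta/\sqrt{2\pi e}$ on $(0,\infty)$. In particular, $G=1$ when $d\le L/\log L$, and the hub phase occurs when $d\ge(1+\epsilon)L/\log L$.
\end{corollary}

\subsection{The size of the hubs}

\begin{theorem}[Size of a typical hub]\label{thm:size}
If $\Gamma_n\to\infty$, then
\[
\frac{\log(K^*/M)}{d\,\KL(s_n)}\pto1 .
\]
In particular, if $d/L\to\infty$, then $K^*=M(n/M)^{(\kappa-1)/(\kappa+3)+o_\P(1)}$.
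\end{theorem}

\begin{remark}[Gaussian data]
For $f=\phi$, the density $g_sf$ is that of $N(0,1-w)$ with $w=s/(1+s)^2$, and
\[
\ell(s)=\tfrac12\big[\log(1+1/s)-w\big],\qquad \chi(s)=(1-w^2)^{-1/2}-1,\qquad \KL(s)=\tfrac12\big[-\log(1-w)-w\big].
\]
When $M=1$ and $d/\log n\to\infty$, the NN of a typical point is thus shared by $n^{1/3+o_\P(1)}$ points. For the cube the exponent is $1/6$.
\end{remark}

\begin{remark}[Comparison to the iterated limits]
The Poisson limit of \cite{nrt1983} and \cite{ys1996} corresponds to the end $s_n\to0$, $\Gamma_n\to0$ of the scale. The degenerate limit of \cite{nrt1983} and \cite{nr1985} corresponds to the other end, $s_n\to\infty$. Theorem~\ref{thm:universal} shows that the transition lies inside the first regime $s_n\to0$, where $\lVert X_1-X_2\rVert$ is still far larger than an NN distance. Hubs therefore appear before NN distances lose their contrast, which happens when $d/L\to\infty$.
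\end{remark}

\section{Revisiting matching in growing dimension}\label{sec:matching}

Let $Z_1,\ldots,Z_N$ be a second i.i.d. sample, independent of the first, whose law has density $r=r_n\le C$ with respect to $\nu$. Let $K_M(i)$ be the number of $Z_j$'s that have $X_i$ among their $M$ NNs in $\{X_l\}_{l=1}^n$. The density ratio estimator of \cite{ldh2021} is
\[
\hat r_M(X_i):=\frac nN\,\frac{K_M(i)}M .
\]
They proved its consistency for fixed $d$. The index $\Gamma_n$ marks the limit of that property.

\begin{corollary}[Matching weights]\label{cor:match}
\begin{enumerate}
\item If $\Gamma_n\to\infty$, then
\[
\hat r_M(X_1)\pto0,\qquad \E\lvert\hat r_M(X_1)-r(X_1)\rvert\to2,\qquad \frac1n\sum_{i=1}^n\hat r_M(X_i)^2\pto\infty .
\]
\item Let $r\equiv1$, $M\to\infty$ and $MN/n\to\infty$. Then $\E\lvert\hat r_M(X_1)-1\rvert\to0$ if and only if $\Gamma_n\to0$.
\end{enumerate}
\end{corollary}

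\begin{remark}[Average treatment effects]
Let the $X_i$'s be the covariates of the controls and the $Z_j$'s those of the treated, with $N\asymp n$. The bias-corrected estimator of \cite{ai2011} gives the $i$-th control residual the weight $\{1+(N/n)\hat r_M(X_i)\}/(n+N)$, up to sign. Suppose that the true regression functions are used, and that the residuals are conditionally independent with variances bounded below. By Corollary~\ref{cor:match}(i), in the hub phase $n$ times the variance of the estimator, given covariates and treatments, diverges in probability. This happens even in a randomized experiment, and no choice of $M$ with $d(M/n)^{4/d}\to\infty$ and $M=o(n)$ prevents it.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have treated the model of the classical papers, with i.i.d. coordinates and the Euclidean norm. Dependent coordinates and other norms are not covered, and neither are rates of convergence. Theorem~\ref{thm:size} describes the hub hit by a typical arrow and not the largest hub. Finally, Corollary~\ref{cor:match}(ii) is a statement in $L_1$. A proof that matching is semiparametrically efficient in the balanced phase would also need control of second moments, which we have not established.

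\section{Proofs of the main results}\label{sec:proofs}

\paragraph*{Additional notation.} Let $(\xi,\eta)\sim p_s$, and put
\[
z:=\frac{\xi-\eta}{\sqrt s},\qquad a(x,y):=\frac{(x-y)^2}{2s},\qquad b(x):=\log\int e^{-a(x,y)}f(y)\,\d y=\log\big(\sqrt{2\pi s}\,f_s(x)\big).
\]
Then $p_s=e^{-a-b}f\otimes f$. Let $\iota(x):=-\E[a+b\mid\xi=x]\ge0$, so that $\E\iota(\xi)=\ell(s)$. For $x,y\in\bR^d$ write
\[
A(x,y):=\sum_ja(x_j,y_j),\qquad B(x):=\sum_jb(x_j),\qquad W:=A+B,\qquad I(x):=\sum_j\iota(x_j).
\]
Let $\Pi:=e^{-W}\nu\otimes\nu$ be the law of a pair $(X,Y)$ whose coordinates $(\xi_j,\eta_j)$ are i.i.d. from $p_s$, with $s=s_n$. Under $\Pi$, $X$ has law $\nu$ and $Y$ has law $G_n\nu$. Define
\[
m(x):=\E_\Pi[A\mid X=x]=-I(x)-B(x),\qquad R_x(\alpha):=\E_\Pi\big[e^{A-\alpha}\ind(A\le\alpha)\mid X=x\big].
\]
A change of measure, as in \cite{br1960}, gives the exact formulas
\begin{equation}\label{eq:tilt}
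\nu\{y:A(x,y)\le\alpha\}=e^{\alpha+B(x)}R_x(\alpha),\qquad U(x,y)=e^{W(x,y)}R_x\big(A(x,y)\big).
\end{equation}
The two {\it halves} are the sets of indices $j\le d/2$ and $j>d/2$. For a half $\mathcal J$, $R^{\mathcal J}_x$ is defined like $R_x$ with the sum $A$ restricted to $\mathcal J$. By passing to subsequences, we may assume in every proof of a limit that $s_n\to s_*\in[0,\infty]$.

\subsection{Three lemmas}

The first two lemmas are proved in the appendix.

\begin{lemma}[One coordinate]\label{lem:one}
\begin{enumerate}
\item For all $s>0$ and $y\in\bR$, $\int e^{(x-y)^2/(4s)}k_s(x-y)f(x)f_s(x)^{-1}\d x\le C$. Hence $g_s\le C$ and $\E e^{z^2/4}\le C$.
\item As $s\to0$, the laws of $(\xi,z)$ and $(\eta,z)$ tend to $f\otimes\phi$ in total variation, $\chi(s)\to0$, and $\E[z^2\mid\xi]$ and $\E[z^2\mid\eta]$ tend to $1$ in $L_2$.
\item The fourth moments of $\log f_s(\xi)$, $\log f(\xi)$ and $\log f(\eta)$ are bounded over $s\le1$. As $s\to0$, both $\log f_s(\xi)-\log f(\xi)$ and $\log f_s(\xi)-\log f(\eta)$ tend to $0$ in $L_2$.
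\end{enumerate}
\end{lemma}

The next lemma is a conditional form of the local limit theorem of \cite{stone1965}.

\begin{lemma}[Conditional local limit theorem]\label{lem:llt}
For each $n$ let $(\omega,\zeta)$ be a random pair with $\zeta$ real and square integrable, and let $\zeta'$ be a conditionally independent copy of $\zeta$ given $\omega$. Suppose that $(\zeta-\zeta')^2$ is uniformly integrable, and that $\zeta-\zeta'$ converges in law to an absolutely continuous distribution with variance $2v$. Let $(\omega_j,\zeta_j)_{j\le d}$ be i.i.d. copies, $S=\sum_j\zeta_j$, and $\boldsymbol\omega=(\omega_j)_j$. Let $\lambda=\lambda_n\in(0,1]$ be such that $\sigma:=\lambda\sqrt{dv}\to\infty$. Then $R(\alpha):=\E[e^{\lambda S-\alpha}\ind(\lambda S\le\alpha)\mid\boldsymbol\omega]$ satisfies
\[
\sup_\alpha\Big\lvert\sigma R(\alpha)-\phi\Big(\frac{\alpha-\E[\lambda S\mid\boldsymbol\omega]}\sigma\Big)\Big\rvert\pto0,\qquad \E\Big[\sigma\sup_\alpha R(\alpha)\Big]^2=O(1).
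\]
\end{lemma}

The third lemma compares the ball with the kernel. Its last part is akin to the conditional limit theorems of \cite{df1988}.

\begin{lemma}[Balls and kernels]\label{lem:ball}
There is a sequence $\sigma\to\infty$ with $\sigma^2\asymp d\min(1,s^{-2})$, and with $\sigma^2=d/2$ if $s_*=0$, such that the following hold for $X\sim\nu$ and every admissible $u$.
\begin{enumerate}
\item $\varepsilon_n(X):=\sup_\alpha\lvert\sigma R_X(\alpha)-\phi((\alpha-m(X))/\sigma)\rvert\pto0$. Moreover, $\sigma\sup_\alpha R_X(\alpha)$ and $\sigma\sup_\alpha R^{\mathcal J}_X(\alpha)$ are bounded in $L_2$.
\item There is a function $Q$ with $Q(X)=O_\P(\sigma)$ such that, for all $x$ and $y$,
\[
u^{-1}\ind\big(U(x,y)\le u\big)\le Q(x)\,e^{-W(x,y)} .
\]
\item If events $\mathcal A_n$ depend only on the coordinates of $Y$ in one half and $\Pi(\mathcal A_n)\to0$, then $\pi_u(\mathcal A_n)\to0$.
\end{enumerate}
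\end{lemma}

\begin{proof}
{\bf Part (i).} Apply Lemma~\ref{lem:llt}, to all coordinates and to each half, with
\[
\omega=\xi,\qquad\lambda=\min(1,1/s),\qquad\zeta=a/\lambda=(\xi-\eta)^2/\{2\min(s,1)\}.
\]
If $s_*=0$, then $\zeta=z^2/2$, and the hypotheses hold with $v=1/2$ by Lemma~\ref{lem:one}(i)--(ii). If $s_*>0$, the joint density of $\xi$ and two conditionally independent copies of $\eta$ converges pointwise to a probability density, and hence in $L_1$. So $\zeta-\zeta'$ has an absolutely continuous limit law. Also $\zeta^2\le C(\xi^4+\eta^4)$ is uniformly integrable, because $\eta$ has density at most $Cf$. Finally, $\sigma\to\infty$ is clear if $s_*<\infty$, and if $s_*=\infty$ then $d/s^2\asymp L$ by Proposition~\ref{prop:one}(ii).

{\bf Part (ii).} We first check that $\Var\iota(\xi)\le C\lambda^2$. For $s\le1$ this follows from Lemma~\ref{lem:one}(i) and (iii). For $s>1$, Jensen's inequality gives $0\le\iota(x)\le-b(x)\le C(1+x^2)/s$. Therefore $I(X)=L+O_\P(\sigma)$.

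Let $\alpha(x)$ be the largest $\alpha$ with $\nu\{y:A(x,y)\le\alpha\}=u$, so that $U(x,y)\le u$ if and only if $A(x,y)\le\alpha(x)$. Fix $H>0$. By \eqref{eq:tilt} and (i),
\[
\log\nu\{y:A(X,y)\le m(X)\pm H\sigma\}=\pm H\sigma-I(X)-\log\sigma+\log\phi(H)+o_\P(1).
\]
Since $\log u=-L+O(1)$ and $\log\sigma=o(\sigma)$, it follows that $(\alpha(X)-m(X))/\sigma$ is tight. By (i) again, $Q(x):=1/R_x(\alpha(x))$ satisfies $Q(X)=O_\P(\sigma)$. From \eqref{eq:tilt},
\begin{equation}\label{eq:density}
\frac{\d\pi_u}{\d\Pi}(x,y)=Q(x)\,e^{A(x,y)-\alpha(x)}\ind\big(A(x,y)\le\alpha(x)\big)\le Q(x),
\end{equation}
which is the claim.

{\bf Part (iii).} Let $\mathcal J$ be the half on which $\mathcal A_n$ does not depend. Integrating out these coordinates in \eqref{eq:density} gives
\[
\pi_u(\mathcal A_n\mid X)\le Q(X)\,\sup_\alpha R^{\mathcal J}_X(\alpha)\;\Pi(\mathcal A_n\mid X)=O_\P(1)\,o_\P(1).
\]
The left side is at most one, so its expectation tends to zero.
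\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

\begin{proof}
Here $s\to0$ and $\sigma^2=d/2$, and probabilities refer to $\Pi$. As $h_u$ and $G_n$ are both probability densities with respect to $\nu$, it suffices to show that $\int(G_n-h_u)_+\d\nu\to0$. We construct a measure that lies essentially below $\pi_u$ and whose second marginal is close to $G_n\nu$.

{\bf Step I. Conditioning on the neighbor.} Let $w(y):=\E[a+b\mid\eta=y]$ and $\bar w(y):=\sum_jw(y_j)$. We have $a+b=z^2/2+\log f_s(\xi)+\frac12\log(2\pi s)$. Lemma~\ref{lem:one} therefore gives
\begin{equation}\label{eq:cancel}
\Var w(\eta)=O(1),\qquad\E[\iota(\xi)+w(\eta)]=0,\qquad\Var[\iota(\xi)+w(\eta)]\to0 .
\end{equation}
Since $\E\bar w(Y)=-L$, the variable $\tau(Y):=(-L-\bar w(Y))/\sigma$ is tight.

Apply Lemma~\ref{lem:llt} with $\omega=\eta$, $\zeta=a+b$ and $\lambda=1$. By Lemma~\ref{lem:one}, $\zeta-\zeta'=(z^2-z'^2)/2+o_{L_2}(1)$, where $(z,z')$ is asymptotically a pair of independent standard normals. The hypotheses thus hold with $v=1/2$, and $\tilde R_y(\alpha):=\E[e^{W-\alpha}\ind(W\le\alpha)\mid Y=y]$ satisfies
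\begin{equation}\label{eq:givenY}
\sup_\alpha\big\lvert\sigma\tilde R_Y(\alpha)-\phi\big((\alpha-\bar w(Y))/\sigma\big)\big\rvert\pto0 .
\end{equation}

{\bf Step II. The trial measure.} Fix $\epsilon\in(0,1/4)$, and put
\[
\rho(y):=\phi(\tau(y))+2\epsilon\in[2\epsilon,1],\qquad\alpha_0(y):=\log\frac{u\sigma}{\rho(y)},\qquad\alpha_1:=\log\frac{u\sigma}{2\epsilon}.
\]
Then $\alpha_0\le\alpha_1$, and both equal $-L+O(\log\sigma)$ uniformly in $y$. Define
\[
\mu:=u^{-1}\ind\big(W\le\alpha_0(y)\big)\,\nu\otimes\nu=u^{-1}e^W\ind\big(W\le\alpha_0(y)\big)\,\Pi .
\]
Its second marginal is $\psi G_n\nu$, where $\psi(y)=\sigma\tilde R_y(\alpha_0(y))/\rho(y)$. By \eqref{eq:givenY},
\begin{equation}\label{eq:psi}
\psi(Y)=\frac{\phi(\tau(Y))}{\phi(\tau(Y))+2\epsilon}+o_\P(1).
\end{equation}

{\bf Step III. An exceptional set.} Let $\cE$ be the union of the events
\[
\cE_1:=\{\varepsilon_n(X)>\epsilon\},\qquad\cE_2:=\{W<\alpha_1-\sqrt\sigma\},\qquad\cE_{\mathcal J}:=\Big\{\Big\lvert\sum_{j\in\mathcal J}\big(\iota(\xi_j)+w(\eta_j)\big)\Big\rvert>\frac{\epsilon\sigma}4\Big\},
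\]
where $\mathcal J$ runs over the two halves. We have $2\epsilon\mu\le\Lambda:=\sigma e^{W-\alpha_1}\ind(W\le\alpha_1)\,\Pi$. By Lemma~\ref{lem:ball}(i) and the Cauchy--Schwarz inequality,
\[
\Lambda(\cE_1)\le\E\Big[\ind(\varepsilon_n(X)>\epsilon)\,\sigma\sup_\alpha R_X(\alpha)\Big]\to0 .
\]
Next, $\Lambda(\cE_2)\le\sigma e^{-\sqrt\sigma}\to0$. The two halves are independent under $\Pi$, so integrating out the other half gives
\[
\Lambda(\cE_{\mathcal J})\le\Pi(\cE_{\mathcal J})\,\E\Big[\sigma\sup_\alpha R^{\mathcal J^c}_X(\alpha)\Big]\to0,
\]
by \eqref{eq:cancel} and Chebyshev's inequality. Hence $\mu(\cE)\to0$.

{\bf Step IV. Comparison with $\pi_u$.} Consider a pair $(x,y)\notin\cE$ with $W\le\alpha_0(y)$. Since $A-m(x)=W+I(x)$,
\[
\Big\lvert\frac{A-m(x)}\sigma-\tau(y)\Big\rvert\le\frac{\lvert W+L\rvert}\sigma+\frac{\lvert I(x)+\bar w(y)\rvert}\sigma\le O(\sigma^{-1/2})+\frac\epsilon2\le\epsilon
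\]
for large $n$. As $\phi$ is $1$-Lipschitz and $\varepsilon_n(x)\le\epsilon$, we get $\sigma R_x(A)\le\rho(y)$. Then \eqref{eq:tilt} yields $U(x,y)\le e^{\alpha_0(y)}\rho(y)/\sigma=u$. So the restriction of $\mu$ to $\cE^c$ is at most $\pi_u$. Comparing second marginals and using \eqref{eq:psi},
\[
\int(G_n-h_u)_+\d\nu\le\E\big(1-\psi(Y)\big)_++\mu(\cE)\le\E\Big[\frac{2\epsilon}{\phi(\tau(Y))+2\epsilon}\Big]+o(1).
\]
Because $\tau(Y)$ is tight, letting $n\to\infty$ and then $\epsilon\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

\begin{proof}
We use Proposition~\ref{prop:one}. If $s\ge1$, then $L=d\ell(s)\le Cd/s^2\le C\Gamma_n$. If $s\le1$, then $L/d=\ell(s)\ge\frac12\log(1/s)-C$, so $s\ge c(M/n)^{2/d}$ and $\Gamma_n\ge cd(M/n)^{4/d}$. For the last claim, $\log d-4L/d$ increases with $d$ and tends to infinity at $d=(4+\epsilon)L/\log L$.
\end{proof}

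\subsection{Proof of Theorem~\ref{thm:phase}}

\begin{proof}[Proof of Theorem~\ref{thm:phase}(i)]
Let $\Delta:=d\,\KL(s)\asymp\Gamma_n$. For $\epsilon\in(0,1)$ put
\[
S_{n,\epsilon}:=\{y:\lvert\log G_n(y)-\Delta\rvert\le\epsilon\Delta\}.
\]
Since $\int G_n\d\nu=1$, Markov's inequality gives
\begin{equation}\label{eq:small}
\nu(S_{n,\epsilon})\le e^{-(1-\epsilon)\Delta}\to0 .
\end{equation}
The variable $\log g_s(\eta)$ has mean $\KL(s)$. Its second moment is at most $C\chi(s)$, because $g\log^2g\le C(g-1)^2$ on bounded subsets of $[0,\infty)$. So, for each half $\mathcal J$, the event
\[
\Big\lvert\sum_{j\in\mathcal J}\big(\log g_s(\eta_j)-\KL(s)\big)\Big\rvert>\epsilon\Delta/2
\]
has $\Pi$-probability $O(1/\Delta)$. Lemma~\ref{lem:ball}(iii) and Proposition~\ref{prop:count}(iii) now show that, for every admissible $u$,
\begin{equation}\label{eq:land}
\pi_u(Y\notin S_{n,\epsilon})\to0,\qquad\E[K\ind(X_1\notin S_{n,\epsilon})]/M\to0 .
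\end{equation}
Take $S_n=S_{n,1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}(ii)]
By Theorem~\ref{thm:universal}, boundedness of $\Gamma_n$ forces $d=o(L)$, so Theorem~\ref{thm:product} applies. Together with Proposition~\ref{prop:count}(ii), it settles the case $M\to\infty$. Now let $M$ be fixed. Fix $H\ge1$ and put $u=H/n$. With $Q$ from Lemma~\ref{lem:ball}(ii), the set $\cG:=\{x:Q(x)\le d^{3/5}\}$ satisfies $\nu(\cG)\to1$.

{\bf Step I. Balls through a common point rarely interact.} Write $C^\circ(y):=C_u(y)\cap\cG$, and define
\begin{align*}
T_1(y)&:=n\,\nu\big(C_u(y)\setminus\cG\big),\\
T_2(y)&:=n^2\iint_{C^\circ(y)^2}\ind\big(x'\in\cB(x,y)\big)\,\nu(\d x)\nu(\d x'),\\
T_3(y)&:=n^3\iint_{C^\circ(y)^2}\nu\big(\cB(x,y)\cap\cB(x',y)\big)\,\nu(\d x)\nu(\d x').
\end{align*}
We claim that all three tend to zero in $L_1(\nu)$. For the first, $\int T_1\d\nu=H\nu(\cG^c)\to0$.

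For the other two, consider the measure $\varpi$ on $\bR^4$ with density
\[
f(y)f(x)f(x')f(y')\,\frac{k_s(x-y)}{f_s(x)}\,\frac{k_s(x'-y)}{f_s(x')}\,\frac{k_s(x-y')}{f_s(x)} .
\]
Its mass is $\int g_s^2f=1+\chi(s)$, so $\varpi^{\otimes d}$ has mass at most $e^{\Gamma_n}=O(1)$. If $x\in C_u(y)$ and $y'\in\cB(x,y)$, then $U(x,y')\le u$. Applying Lemma~\ref{lem:ball}(ii) two and three times, respectively, gives
\begin{align*}
\int T_2\,\d\nu&\le H^2d^{6/5}\,\varpi^{\otimes d}\big(\lVert x'-x\rVert\le\lVert y-x\rVert\big),\\
\int T_3\,\d\nu&\le H^3d^{9/5}\,\varpi^{\otimes d}\big(\lVert y'-x'\rVert\le\lVert y-x'\rVert\big).
\end{align*}
Normalize $\varpi$, and put $z_1=(x-y)/\sqrt s$, $z_2=(x'-y)/\sqrt s$ and $z_3=(y'-x)/\sqrt s$. These have bounded moments of every order by Lemma~\ref{lem:one}(i); for $z_3$, note that the $(x,y')$ marginal of $\varpi$ is at most $Cp_s$. The density of $(y,z_1,z_2,z_3)$ with respect to $f\otimes\phi^{\otimes3}$ is
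\[
\frac1{1+\chi(s)}\,\frac{f(x)f(x')f(y')}{f_s(x)^2f_s(x')} .
\]
It tends to one in probability, by $L_1$-continuity of translations and $f_s\to f$ in $L_1$. By Scheff\'e's lemma, $(z_1,z_2,z_3)$ is asymptotically standard normal.

The two events above state that a sum of $d$ independent copies of
\[
(z_2-z_1)^2-z_1^2\qquad\text{or}\qquad(z_3+z_1-z_2)^2-z_2^2
\]
is nonpositive. The means of these variables tend to $1$ and $2$. By the fourth moment inequality both events have probability $O(d^{-2})$, which proves the claim.

{\bf Step II. Factorial moments.} Condition on $X_1=y$, and let $K^H\le K$ count the arrows into $X_1$ that start in $C_u(y)$. Put
\[
p(t):=\P\big({\rm Poisson}(t)\le M-1\big),\qquad M_H:=\int_0^Hp(t)\,\d t,
\]
so that $M_H\uparrow M$ as $H\to\infty$. The $k$-th conditional factorial moment of $K^H$ equals
\[
(n-1)\cdots(n-k)\int_{C_u(y)^k}P(x^1,\ldots,x^k)\,\nu(\d x^1)\cdots\nu(\d x^k).
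\]
Here $P$ is the probability that, for each $i$, the ball $\cB_i:=\cB(x^i,y)$ contains at most $M-1$ points among the other $x^{i'}$ and $n-1-k$ further i.i.d. points.

The union of the balls has mass at most $kH/n$. On this union, the i.i.d. points can therefore be replaced by a Poisson process of intensity $n\nu$, at a cost $O(1/n)$ in total variation. Poisson counts in disjoint sets are independent. So, if no $x^{i'}$ lies in $\cB_i$ for $i'\ne i$,
\[
\Big\lvert P-\prod_{i=1}^kp\big(nU(x^i,y)\big)\Big\rvert\le C_k\,n\sum_{i<i'}\nu(\cB_i\cap\cB_{i'})+O(1/n).
\]
Since $n\nu(C_u(y))=Hh_u(y)$, the factorial moment differs from $F(y)^k$, where
\[
F(y):=n\int_{C_u(y)}p\big(nU(x,y)\big)\,\nu(\d x),
\]
by at most $C_{k,H}\,(1+h_u(y))^k\,\{T_1(y)+T_2(y)+T_3(y)+1/n\}$. At $y=X_1$ this bound is $o_\P(1)$, by Step I and $\E h_u(X_1)=1$. Integration by parts gives
\[
F(y)=p(H)\,H\,h_{H/n}(y)-\int_0^Hp'(t)\,t\,h_{t/n}(y)\,\d t .
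\]
Theorem~\ref{thm:product} and dominated convergence in $t$ show that $\int\lvert F-M_HG_n\rvert\,\d\nu\to0$. Hence, for each $k$, the $k$-th conditional factorial moment of $K^H$ is $(M_HG_n(X_1))^k+o_\P(1)$.

{\bf Step III. Conclusion.} The variable $G_n(X_1)$ is tight, and Poisson laws are determined by their moments. Therefore
\[
\d_{\rm TV}\big({\rm Law}(K^H\mid X_1),{\rm Poisson}(M_HG_n(X_1))\big)\pto0 .
\]
Indeed, otherwise we could pick points $y_n$, along a subsequence, at which $G_n(y_n)$ converges, the errors in all the moments tend to zero, and the distance stays bounded below. This would contradict the method of moments. Finally,
\[
\E K^H=(n-1)\int_0^{H/n}\P\big({\rm Bin}(n-2,t)\le M-1\big)\,\d t\to M_H,\qquad\E K=M,\qquad\E G_n(X_1)=1 .
\]
The expected distance in the theorem thus has upper limit at most $2(M-M_H)$. Let $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}(iii)]
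We have $\E G_n(X_1)^2=(1+\chi(s))^d\le e^{\Gamma_n}$. If $\Gamma_n\to0$, then $G_n(X_1)\to1$ in $L_2$, and (ii) gives the stated limits.

Suppose that $\Gamma_n\to\gamma\in(0,\infty)$ along a subsequence. Along a further subsequence, $G_n(X_1)$ converges in law to some $G$, and $\E G=1$ by the $L_2$ bound. As $g_s\le C$,
\[
\E\sqrt{G_n(X_1)}=\Big(1-\tfrac12\int(\sqrt{g_s}-1)^2f\Big)^d\le e^{-c\Gamma_n},
\]
so $G$ is not constant. If $M\to\infty$, then $K/M$ converges in law to $G$, which is neither $0$ nor $1$. If $M$ is fixed, then $\P(K=0)\to\E e^{-MG}$, which lies strictly between $e^{-M}$ and $1$. Together with (i), this proves all the equivalences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

\begin{proof}
Keep the notation $\Delta$ and $S_{n,\epsilon}$, and fix $\epsilon\in(0,1/2)$.

{\bf Lower bound.} By \eqref{eq:small} and \eqref{eq:land},
\[
\P\big(K^*\le Me^{(1-2\epsilon)\Delta}\big)\le\frac{\E[K\ind(X_1\notin S_{n,\epsilon})]}M+e^{(1-2\epsilon)\Delta}\nu(S_{n,\epsilon})\to0 .
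\]

{\bf Upper bound.} Fix $H\ge1$ and let $u=HM/n$. We first find a set of pairs $\cP\subset\{U\le u\}$ with
\begin{equation}\label{eq:pairs}
\pi_u(\cP)\to1,\qquad\sup_y\nu\{x:(x,y)\in\cP\}\le u\,e^{(1+2\epsilon)\Delta}\quad\text{for large }n .
\end{equation}

{\bf Case I.} $s_*=0$. Take $\cP=\{U\le u,\ y\in S_{n,\epsilon},\ h_u(y)\le2G_n(y)\}$. The bound in \eqref{eq:pairs} is immediate. The limit follows from \eqref{eq:land} and Theorem~\ref{thm:product}, since $\int h_u\ind(h_u>2G_n)\,\d\nu\le2\int\lvert h_u-G_n\rvert\,\d\nu$.

{\bf Case II.} $s_*>0$. Take $\cP=\{U\le u,\ y\in S_{n,\epsilon},\ Q(x)\le\sigma^2\}$. The limit follows from \eqref{eq:land} and Lemma~\ref{lem:ball}(ii). That lemma also gives $\nu\{x:(x,y)\in\cP\}\le u\sigma^2G_n(y)$. By Proposition~\ref{prop:one}(iii), $\sigma^2=O(\Delta)$ in this case, so $\sigma^2\le e^{\epsilon\Delta}$ for large $n$.

Let $N_1$ be the number of $j\ge2$ with $(X_j,X_1)\in\cP$. Let $N_2$ be the number of arrows $X_j\to X_1$ with $(X_j,X_1)\notin\cP$. Then $K\le N_1+N_2$. With $V\sim{\rm Beta}(M,n-1-M)$, the representation \eqref{eq:arrow} below gives
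\[
\frac{\E N_2}M\le\frac{n-1}M\Big(u\,\pi_u(\cP^c)+\E(V-u)_+\Big)\le o(1)+\frac{(n-1)\E V^2}{Mu}\le o(1)+\frac2H .
\]
Given $X_1$, the variable $N_1$ is binomial. Hence $\E N_1^2\le HM(1+HMe^{(1+2\epsilon)\Delta})$ by \eqref{eq:pairs}. Put $t:=Me^{(1+3\epsilon)\Delta}$. Since $K\ind(K>2t)\le2N_2+2N_1^2/t$,
\[
\P(K^*>2t)=\frac{\E[K\ind(K>2t)]}M\le\frac4H+o(1).
\]
As $H$ and $\epsilon$ are arbitrary, the first claim follows.

If $d/L\to\infty$, then $s\to\infty$, and $\Gamma_n\to\infty$ by Theorem~\ref{thm:universal}. Proposition~\ref{prop:one}(ii) gives $\Delta/L=\KL(s)/\ell(s)\to(\kappa-1)/(\kappa+3)$.
\end{proof}

\appendix

\section{Proofs of the remaining results}

\subsection{Proofs of the lemmas in Section~\ref{sec:proofs}}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
{\bf Part (i).} This is the covering argument of \cite{dw1980} and \cite{ss1980}. If $E$ is an interval of length $\sqrt s$ and $x\in E$, then
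\begin{equation}\label{eq:cell}
f_s(x)\ge\phi(1)\,s^{-1/2}\int_Ef .
\end{equation}
The interval $y+\sqrt s\,[i,i+1)$ therefore contributes at most $\phi(1)^{-1}\sup_{t\in[i,i+1]}e^{t^2/4}\phi(t)$ to the integral. These bounds are summable over the integers $i$.

{\bf Part (ii).} The density of $(\eta,z)$ with respect to $f\otimes\phi$ is $f(y+\sqrt s\,t)/f_s(y+\sqrt s\,t)$ at the point $(y,t)$. Its numerator and denominator both tend to $f(y)$ in $L_1(\d y\,\phi(t)\d t)$. So the ratio tends to one in $f\otimes\phi$-probability, and Scheff\'e's lemma applies. The same argument works for $(\xi,z)$, whose density is $f(x-\sqrt s\,t)/f_s(x)$. In particular $g_s\to1$ in $L_1(f)$, and $\chi(s)\to0$ because $g_s\le C$. The conditional laws of $z$ given $\xi$ and given $\eta$ tend to $\phi$ in total variation, in probability. Truncating $z^2$ and using (i) gives the last claim.

{\bf Part (iii).} We have $f_s\le\sup f$. Let $s\le1$ and $\epsilon\le1$, and cover $[-\epsilon^{-1/2},\epsilon^{-1/2}]$ by at most $C(\epsilon s)^{-1/2}$ intervals of length $\sqrt s$. By \eqref{eq:cell}, each interval that meets $\{f_s<\epsilon\}$ has $f$-mass at most $C\epsilon\sqrt s$. Hence
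\[
\P(f_s(\xi)<\epsilon)\le\P(\lvert\xi\rvert>\epsilon^{-1/2})+C\sqrt\epsilon\le C\sqrt\epsilon .
\]
Likewise $\P(f(\xi)<\epsilon)\le C\sqrt\epsilon$, and the same holds for $f(\eta)$ since $g_s\le C$. This bounds the fourth moments. By the proof of (ii), $f_s(\xi)/f(\xi)$ and $f_s(\xi)/f(\eta)$ tend to one in probability, and the $L_2$ convergence follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Let $\sigma_0=\sqrt{dv}$ and $\bar S=\E[S\mid\boldsymbol\omega]$, and let $\varphi(\theta)$ be the conditional characteristic function of $S-\bar S$. For every $\Theta<\infty$ there is $c>0$ such that, for large $n$ and $\lvert\theta\rvert\le\Theta$,
\begin{equation}\label{eq:cf}
\E\lvert\varphi(\theta)\rvert^2=\big[\E\cos\theta(\zeta-\zeta')\big]^d\le e^{-cd\theta^2}.
\end{equation}
For $\theta$ near zero, use $1-\cos t\ge t^2/4$ on $\lvert t\rvert\le1$ and truncate $\zeta-\zeta'$. For the other $\theta$, use locally uniform convergence of characteristic functions and absolute continuity of the limit law.

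By uniform integrability, $d^{-1}\sum_j\Var(\zeta_j\mid\omega_j)\pto v$, and the conditional Lindeberg condition holds in probability. So $\varphi(\theta/\sigma_0)\pto e^{-\theta^2/2}$ for each $\theta$.

Let $\psi$ be continuous and integrable, with Fourier transform $\hat\psi$ supported in $[-\Theta,\Theta]$. Fourier inversion gives
\[
\sup_x\Big\lvert\sigma_0\E[\psi(S-x)\mid\boldsymbol\omega]-\hat\psi(0)\,\phi\Big(\frac{x-\bar S}{\sigma_0}\Big)\Big\rvert\le\frac1{2\pi}\int\big\lvert\hat\psi(\theta/\sigma_0)\varphi(\theta/\sigma_0)-\hat\psi(0)e^{-\theta^2/2}\big\rvert\,\d\theta,
\]
where $\hat\psi(\theta)=\int e^{-{\rm i}\theta x}\psi(x)\,\d x$. The expectation of the right side tends to zero by \eqref{eq:cf} and dominated convergence. The indicator of a bounded interval lies between two such functions whose integrals differ by $O(1/\Theta)$; these are Selberg's functions, see \cite{vaaler1985}. Hence, for each fixed $\delta\in(0,1)$,
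\[
\sup_x\Big\lvert\frac{\sigma_0}\delta\,\P(x-\delta<S\le x\mid\boldsymbol\omega)-\phi\Big(\frac{x-\bar S}{\sigma_0}\Big)\Big\rvert\pto0 .
\]
Split $(-\infty,\alpha/\lambda]$ into intervals of length $\delta$. Up to a factor between $e^{-\delta}$ and $1$, $\sigma R(\alpha)$ equals
\[
\sum_{k\ge0}\lambda\delta\,e^{-\lambda k\delta}\Big[\phi\Big(\frac{\alpha-\lambda\bar S-\lambda k\delta}\sigma\Big)+o_\P(1)\Big]=\phi\Big(\frac{\alpha-\lambda\bar S}\sigma\Big)+O(\delta)+O(1/\sigma)+o_\P(1),
\]
uniformly in $\alpha$. Letting $\delta\to0$ proves the first claim.

Taking for $\psi$ a majorant of the indicator of a unit interval, we also get
\[
\sup_\alpha R(\alpha)\le\frac2\lambda\sup_x\P(x-1<S\le x\mid\boldsymbol\omega)\le\frac C\lambda\int_{-1}^1\lvert\varphi(\theta)\rvert\,\d\theta .
\]
By Minkowski's inequality and \eqref{eq:cf}, the $L_2$ norm of the right side is $O(1/(\lambda\sqrt d))$.
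\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:setup}}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For $j\ge2$, let $V_j$ be the $M$-th smallest of the $n-2$ numbers $U(X_j,X_l)$, $l\notin\{1,j\}$. Given $(X_1,X_j)$, these numbers are i.i.d. uniform. So $V_j$ is independent of $(X_1,X_j)$ and has the law of $V\sim{\rm Beta}(M,n-1-M)$. Almost surely,
\begin{equation}\label{eq:arrow}
K=\sum_{j=2}^n\ind\big(U(X_j,X_1)\le V_j\big).
\end{equation}
Thus $\E[K\mid X_1=y]=(n-1)\E[Vh_V(y)]$. This is (i), since $\E V=M/(n-1)$ and $V'$ has the size-biased law of $V$.

For (ii), let $u=M/n$, and let $N_0$ be the number of $j\ge2$ with $X_j\in C_u(X_1)$. As $U(X_j,X_1)$ is uniform, $\E\lvert K-N_0\rvert\le(n-1)\E\lvert V-u\rvert\le\sqrt M+1$. Given $X_1$, $N_0$ is ${\rm Bin}(n-1,uh_u(X_1))$, so $\E\lvert N_0-Mh_u(X_1)\rvert\le\sqrt M+1$.

For (iii), part (i) gives $\E[K\ind(X_1\in E_n)]/M=\E[\pi_{V'}(Y\in E_n)]$. The hypothesis implies that $\pi_u(Y\in E_n)\to0$ uniformly over $\lvert\log(nu/M)\rvert\le H$, for each $H$. Finally, $\log(nV'/M)$ is tight, because $\E V'=(M+1)/n$ and $\E[1/V']=(n-1)/M$.
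\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By translation we may assume that $f$ has mean zero. Write $t=1/s$.

{\bf Part (i), and the limit of $s^2\ell(s)$.} Let $v(x,t)$ be the variance of $(x-\eta)^2/2$ given $\xi=x$. Differentiating in $t$ shows that $\partial_t\iota(x)=t\,v(x,t)$, and $\iota(x)=0$ at $t=0$. Tilting by $e^{-t(x-y)^2/2}$ lowers the moments of $\lvert x-y\rvert$, so
\[
0<v(x,t)\le\tfrac14\int(x-y)^4f(y)\,\d y .
\]
Hence $\ell=\int_0^tt'\,\E v(\xi,t')\,\d t'$ is continuous and strictly increasing in $t$. By dominated convergence, as $t\to0$,
\[
\ell/t^2\to\tfrac12\E v(\xi,0)=\tfrac18\big[(\kappa-1)\varsigma^4+4\varsigma^4\big].
\]
As $s\to0$, Lemma~\ref{lem:one} gives
\[
\ell(s)=-\tfrac12\E z^2-\tfrac12\log(2\pi s)-\E\log f_s(\xi)=\tfrac12\log(N(f)/s)+o(1).
\]

{\bf Part (ii).} The bound $g_s\le C$ is Lemma~\ref{lem:one}(i). The function $(g\log g-g+1)/(g-1)^2$ is bounded above and away from zero on $[0,C]$, so $\KL\asymp\chi$.

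Now let $s$ be large and $\lvert y\rvert\le\sqrt s$. We have $g_s(y)-1=\int(e^{-a-b}-1)f(x)\,\d x$, and $0\le-b(x)\le t(x^2+\varsigma^2)/2$ by Jensen's inequality. We split the integral into three ranges.
\begin{itemize}[itemsep=-.3ex]
\item On $\lvert x\rvert\le\sqrt s$, we have $\lvert e^{-a-b}-1\rvert\le Ct(1+x^2+y^2)$. For fixed $x$ and $y$, $(e^{-a-b}-1)/t\to\{x^2+\varsigma^2-(x-y)^2\}/2$.
\item On $\sqrt s<\lvert x\rvert\le\frac12\sqrt s\log s$, we have $e^{-a-b}\le Ce^{\lvert x\rvert/\sqrt s}\le C\sqrt s$. As $\P(\lvert\xi\rvert>\sqrt s)\le Ct^2$, this range contributes $O(t^{3/2})$.
\item On the remaining range, $\lvert x-y\rvert/\sqrt s\ge\frac12\log s-1$. By Lemma~\ref{lem:one}(i), it also contributes $O(t^{3/2})$.
\end{itemize}
So $s(g_s(y)-1)\to(\varsigma^2-y^2)/2$ for every $y$, and $s\lvert g_s(y)-1\rvert\le C(1+y^2)$. The last bound also holds for $\lvert y\rvert>\sqrt s$, because $g_s\le C$. Dominated convergence gives $s^2\KL(s)\to(\kappa-1)\varsigma^4/8$.

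{\bf Part (iii).} Large $s$ are covered by (ii). Put
\[
\cD_s:=\iint\big(f_s(x)-f_s(y)\big)^2k_s(x-y)f(x)f(y)\,\d x\,\d y .
\]
Symmetrizing in $x$ and $y$,
\[
\int f_s(g_s-1)f=\E[f_s(\eta)-f_s(\xi)]=\frac12\iint\frac{(f_s(x)-f_s(y))^2}{f_s(x)f_s(y)}k_s(x-y)f(x)f(y)\,\d x\,\d y .
\]
Since $f_s\le\sup f$, this shows that $\sqrt{\chi(s)}\ge c\,\cD_s$. The function $f_s$ is real analytic and integrable, so it is not constant on any set of positive measure, and $\cD_s>0$. By Fatou's lemma, $\cD_s$ is bounded away from zero on compact subsets of $(0,\infty)$. It remains to rule out that $\cD_s/s\to0$ along a sequence $s\to0$.

Suppose that it does. Choose $x_0$ and $c_0>0$ such that $f_s(x_0)>2c_0$ for all small $s$; any Lebesgue point with $f(x_0)>2c_0$ will do. Let $x_1=x_1(s)$ be the first point to the right of $x_0$ at which $f_s=c_0$. Then $f_s\ge c_0$ on $[x_0,x_1]$, and $x_1-x_0\le1/c_0$. We claim that, uniformly in $x\in[x_0,x_1]$,
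\begin{equation}\label{eq:flat}
s^{-1/2}\int_x^{x+\sqrt s}f=f_s(x)+o(1),\qquad\sup_{y\in[x,x+\sqrt s]}\lvert f_s(y)-f_s(x)\rvert=o(1).
\end{equation}

To see this, take any points $x=x(s)\in[x_0,x_1]$. The functions $F_s(\theta):=f(x+\sqrt s\,\theta)$ are uniformly bounded, so along a subsequence they converge weak-$*$ to some $F\ge0$. Then $f_s(x+\sqrt s\,\cdot)=F_s*\phi\to F*\phi$ locally uniformly. Also $(F*\phi)(0)\ge c_0$, so $\{F>0\}$ has positive measure. A change of variables gives
\[
\iint\big((F_s*\phi)(\theta)-(F_s*\phi)(\theta')\big)^2\phi(\theta-\theta')F_s(\theta)F_s(\theta')\,\d\theta\,\d\theta'=\cD_s/\sqrt s\to0 .
\]
Passing to the limit on compact squares shows that $F*\phi$ is almost everywhere constant on $\{F>0\}$. By analyticity it is constant on $\bR$. As the Fourier transform of $\phi$ has no zeros, $F$ equals the same constant almost everywhere. This proves \eqref{eq:flat}.

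Let $E_i:=x_0+\sqrt s\,[i,i+1)$ for $0\le i\le k$, where $x_1\in E_k$, so that $k\le1/(c_0\sqrt s)$. Let $m_i$ be the average of $f_s$ over $E_i$ with weight $f$. By \eqref{eq:flat}, for small $s$ every $E_i$ has $f$-mass at least $c_0\sqrt s/2$, and $m_0-m_k\ge c_0/2$. Keep only the rectangles $E_i\times E_{i+1}$ in $\cD_s$. The inequalities of Jensen and Cauchy--Schwarz give
\[
\cD_s\ge\frac{\phi(2)}{\sqrt s}\,\frac{c_0^2s}4\sum_{i<k}(m_i-m_{i+1})^2\ge c\sqrt s\,\frac{(m_0-m_k)^2}k\ge cs,
\]
which is a contradiction.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Write $f=e^{-\Psi}$ with $\lvert\Psi''\rvert\le C_0$. Taylor's formula gives $(\Psi')^2\le2C_0(\Psi-\inf\Psi)$. So $\Psi'(\xi)$ has a finite fourth moment by Lemma~\ref{lem:one}(iii), and $f''/f=(\Psi')^2-\Psi''$ belongs to $L_2(f)$. It is not zero, because $f$ is not affine.

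With $Z\sim N(0,1)$, the ratio $f_s(x)/f(x)$ lies between the two numbers $\E\exp(-\sqrt s\,Z\Psi'(x)\pm C_0sZ^2/2)$. For small $s$, computing these Gaussian integrals gives $-Cs\le\log(f_s/f)\le Cs(1+(\Psi')^2)$. Hence
\[
\lvert f/f_s-1\rvert\le Cs\big(1+(\Psi')^2\big).
\]
Moreover, $(f/f_s-1)/s\to-f''/(2f)$ locally uniformly. Since $g_s-1=k_s*(f/f_s-1)$ and $\Psi'$ is Lipschitz, dominated convergence shows that $(g_s-1)/s\to-f''/(2f)$ pointwise and in $L_2(f)$.

The assumption $\beta<\infty$ forces $d=o(L)$, so $ds^2\to\beta N(f)^2$ by \eqref{eq:s}, and $\Gamma_n\to v$. Let $t_j$ be the value of $g_s-1$ at the $j$-th coordinate of $X_1$. These variables are i.i.d. and centered, and $d\,t_1^2$ is uniformly integrable. Therefore $\sum_jt_j$ tends in law to $N(0,v)$, $\sum_jt_j^2\pto v$, and $\max_j\lvert t_j\rvert\pto0$. It follows that $\log G_n(X_1)=\sum_j\log(1+t_j)$ tends in law to $N(-v/2,v)$, and Theorem~\ref{thm:phase}(ii) applies. Finally, $d\le4L/\log L$ gives $d(M/n)^{4/d}\le4/\log L\to0$.
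\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Here $N(f)=1/(2\pi e)$ and $f_s(x)=\Phi(x/\sqrt s)+\Phi((1-x)/\sqrt s)-1$. Let $\delta(y)=\min(y,1-y)$. For $s\le1$ and $x\in[0,1]$, we have $\lvert1/f_s(x)-1\rvert\le Ce^{-\delta(x)^2/(2s)}$. Splitting the integral $g_s-1=k_s*(f/f_s-1)$ according to whether $\lvert x-y\rvert\ge\delta(y)/2$ gives
\begin{equation}\label{eq:cubedom}
\lvert g_s(y)-1\rvert\le Ce^{-\delta(y)^2/(8s)},\qquad y\in[0,1].
\end{equation}
Also $g_s(\sqrt s\,a)=g_s(1-\sqrt s\,a)\to q(a)$ locally uniformly in $a\ge0$ as $s\to0$. The function $q$ is continuous and $q(0)=\log2\ne1$. Hence $\chi(s)/\sqrt s\to2\int_0^\infty(q-1)^2\in(0,\infty)$.

By \eqref{eq:s}, $\Gamma_n\asymp d(M/n)^{1/d}$ when $s\to0$. When $s$ is bounded away from zero, $\Gamma_n\to\infty$ by Theorem~\ref{thm:universal}. This settles the case $\beta=\infty$.

If $\beta<\infty$, then $s\to0$ and $d\sqrt s\to\beta/\sqrt{2\pi e}$. The $d$ values of $\delta/\sqrt s$ at the coordinates of $X_1$ converge to a Poisson process of rate $2\beta/\sqrt{2\pi e}$. By \eqref{eq:cubedom}, the sum of $\lvert g_s-1\rvert$ over the coordinates with $\delta/\sqrt s>H$ has expectation at most $Cd\sqrt s\int_H^\infty e^{-a^2/8}\d a$. The same bound holds in the limit for $q$. So $G_n(X_1)$ converges in law to $\prod_iq(a_i)$, and Theorem~\ref{thm:phase}(ii) applies. The last sentence of the corollary follows by evaluating the increasing function $\log d-L/d$ at the two stated values of $d$.
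\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:match}]
As in \eqref{eq:arrow}, $K_M(1)=\sum_{j=1}^N\ind(U(Z_j,X_1)\le V_j)$, where now $V_j\sim{\rm Beta}(M,n-M)$ is independent of $(Z_j,X_1)$. Since $r\le C$,
\[
\E[\hat r_M(X_1)\mid X_1=y]\le C\,\E[h_{V''}(y)],\qquad V''\sim{\rm Beta}(M+1,n-M).
\]

For (i), the first limit in \eqref{eq:land} and the proof of Proposition~\ref{prop:count}(iii) give $\E[\hat r_M(X_1)\ind(X_1\notin S_n)]\to0$. As $\nu(S_n)\to0$, we get $\hat r_M(X_1)\pto0$. Both $\hat r_M(X_1)$ and $r(X_1)$ have mean one, and the latter is bounded, so
\[
\E\lvert\hat r_M(X_1)-r(X_1)\rvert=2-2\,\E\min\{\hat r_M(X_1),r(X_1)\}\to2 .
\]
The identity $n^{-1}\sum_i\hat r_M(X_i)=1$ and the Cauchy--Schwarz inequality give
\[
1-o_\P(1)=\Big[\frac1n\sum_i\hat r_M(X_i)\ind(X_i\in S_n)\Big]^2\le\frac1n\sum_i\hat r_M(X_i)^2\cdot\frac1n\sum_i\ind(X_i\in S_n).
\]
The last factor is $o_\P(1)$, which proves the third claim.

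For (ii), the proof of Proposition~\ref{prop:count}(ii) yields
\[
\E\lvert\hat r_M(X_1)-h_{M/n}(X_1)\rvert\le M^{-1/2}+(n/(NM))^{1/2}\to0 .
\]
So $\hat r_M(X_1)\to1$ in $L_1$ if and only if $K/M\to1$ in $L_1$. As $\E K=M$, the latter is equivalent to $K/M\pto1$, and Theorem~\ref{thm:phase}(iii) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abadie and Imbens(2006)]{ai2006}
Abadie, A. and Imbens, G.~W. (2006). Large sample properties of matching estimators for average treatment effects. {\it Econometrica}, 74:235--267.

\bibitem[Abadie and Imbens(2011)]{ai2011}
Abadie, A. and Imbens, G.~W. (2011). Bias-corrected matching estimators for average treatment effects. {\it Journal of Business and Economic Statistics}, 29:1--11.

\bibitem[Bahadur and Ranga Rao(1960)]{br1960}
Bahadur, R.~R. and Ranga Rao, R. (1960). On deviations of the sample mean. {\it Annals of Mathematical Statistics}, 31:1015--1027.

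\bibitem[Devroye et~al.(2017)]{dglw2017}
Devroye, L., Gy\"orfi, L., Lugosi, G., and Walk, H. (2017). On the measure of Voronoi cells. {\it Journal of Applied Probability}, 54:394--408.

\bibitem[Devroye and Wagner(1980)]{dw1980}
Devroye, L. and Wagner, T.~J. (1980). Distribution-free consistency results in nonparametric discrimination and regression function estimation. {\it Annals of Statistics}, 8:231--239.

\bibitem[Diaconis and Freedman(1988)]{df1988}
Diaconis, P. and Freedman, D.~A. (1988). Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. {\it Journal of Theoretical Probability}, 1:381--410.

\bibitem[Gy\"orfi et~al.(2026)]{gpww2026}
Gy\"orfi, L., Pestov, V.~G., Walk, H., and Weiss, R. (2026). On $k$-nearest-neighbor regression in metric spaces. arXiv:2610.41896.

\bibitem[Henze(1987)]{henze1987}
Henze, N. (1987). On the fraction of random points with specified nearest-neighbour interrelations and degree of attraction. {\it Advances in Applied Probability}, 19:873--895.

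\bibitem[Kakutani(1948)]{kakutani1948}
Kakutani, S. (1948). On equivalence of infinite product measures. {\it Annals of Mathematics}, 49:214--224.

\bibitem[Lin et~al.(2021)]{ldh2021}
Lin, Z., Ding, P., and Han, F. (2021). Estimation based on nearest neighbor matching: from density ratio to average treatment effect. arXiv preprint, December 2021. Published version: {\it Econometrica}, 91:2187--2217 (2023).

\bibitem[Newman and Rinott(1985)]{nr1985}
Newman, C.~M. and Rinott, Y. (1985). Nearest neighbors and Voronoi volumes in high-dimensional point processes with various distance functions. {\it Advances in Applied Probability}, 17:794--809.

\bibitem[Newman et~al.(1983)]{nrt1983}
Newman, C.~M., Rinott, Y., and Tversky, A. (1983). Nearest neighbors and Voronoi regions in certain point processes. {\it Advances in Applied Probability}, 15:726--751.

\bibitem[Radovanovi\'c et~al.(2010)]{rni2010}
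Radovanovi\'c, M., Nanopoulos, A., and Ivanovi\'c, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. {\it Journal of Machine Learning Research}, 11:2487--2531.

\bibitem[Spiegelman and Sacks(1980)]{ss1980}
Spiegelman, C. and Sacks, J. (1980). Consistent window estimation in nonparametric regression. {\it Annals of Statistics}, 8:240--246.

\bibitem[Stone(1965)]{stone1965}
Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. {\it Annals of Mathematical Statistics}, 36:546--551.

\bibitem[Tversky et~al.(1983)]{trn1983}
Tversky, A., Rinott, Y., and Newman, C.~M. (1983). Nearest neighbor analysis of point processes: applications to multidimensional scaling. {\it Journal of Mathematical Psychology}, 27:235--250.

\bibitem[Vaaler(1985)]{vaaler1985}
Vaaler, J.~D. (1985). Some extremal functions in Fourier analysis. {\it Bulletin of the American Mathematical Society}, 12:183--216.

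\bibitem[Yao and Simons(1996)]{ys1996}
Yao, Y.-C. and Simons, G. (1996). A large-dimensional independent and identically distributed property for nearest neighbor counts in Poisson processes. {\it Annals of Applied Probability}, 6:561--571.

\end{thebibliography}

\end{document}
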